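\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Problem}
\newcommand{\cc}{\mathcal}
\newcommand{\vb}{\mathbf}

\begin{document}
\title[Embedding Colorings into Connected Factorizations]{Embedding Colorings into Connected Factorizations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq (h-1)(2m-1)$. A theorem of Bahmanian and Johnsen describes when a partial $\vb r$-factorization of the complete $\lambda$-fold $h$-uniform hypergraph $\lambda K_m^h$ extends to an $\vb r$-factorization of $\lambda K_n^h$, and which factors can be made connected. Its proof combines a long estimate for binomial sums with two detachment theorems. We give a short proof from first principles. A single double count replaces the estimate. One recoloring lemma, based on the fact that the union of two matchings is bipartite, replaces both detachment theorems. The proof covers the whole range of $n$, including the case $h=2$, $n=2m-1$, in which the original statement needs one more condition.
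\end{abstract}
\maketitle

\section{Background and Statement of the Main Results}

The embedding theorems of Ryser \cite{Ryser} and Cruse \cite{Cruse} for latin squares can be read as criteria for completing an edge-coloring of a small graph to a factorization of a larger one. Baranyai's factorization of complete uniform hypergraphs \cite{Baranyai} raised the same question for larger edges. Bahmanian and Rodger \cite{BR} treated edges of size three, and Bahmanian and Johnsen \cite{BJ} treated edges of any size, in both cases when enough vertices are added. The purpose of this paper is to give a short, self-contained proof of the main results of \cite{BJ}. We begin with the terminology.

Throughout, $h,m\geq 2$ and $\lambda\geq 1$ are integers, $[k]:=\{1,\dots,k\}$, and $\vb r:=(r_1,\dots,r_k)$ is a list of positive integers. The hypergraph $\lambda K_n^h$ has $n$ vertices and $\lambda$ distinguishable copies of each $h$-set of vertices as its edges. The {\it paths}, {\it cycles} and {\it components} of a hypergraph are those of its bipartite vertex--edge incidence graph. Thus an isolated vertex is a component, and two parallel edges give a cycle. We write $c(\cc G)$ for the number of components of $\cc G$, and call $\cc G$ {\it $r$-irregular} if it has no $r$-regular component.

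When the edges of $\cc G$ are colored from $[k]$, the edges of color $j$ form a spanning sub-hypergraph $\cc G(j)$, possibly with no edges, and $\deg_j(x)$ denotes the degree of $x$ in $\cc G(j)$. The coloring is a {\it partial $\vb r$-factorization} if $\deg_j(x)\leq r_j$ for all $x$ and $j$, and an {\it $\vb r$-factorization} if equality always holds. In an $\vb r$-factorization of $\lambda K_n^h$, color $j$ has $r_jn/h$ edges and the $r_j$ add up to the degree of a vertex. Hence
\begin{equation}\label{adm}
h\mid r_jn\quad\forall j\in[k],\qquad\qquad \sum_{j=1}^k r_j=d:=\lambda\binom{n-1}{h-1}.
\end{equation}
We call $(n,h,\lambda,\vb r)$ {\it admissible} when \eqref{adm} holds. By the {\it exceptional case} we mean $h=2$, $n=2m-1$. The four theorems below are numbered as in \cite{BJ}.

\begin{theorem}\label{main}
Let $n\geq(h-1)(2m-1)$. A partial $\vb r$-factorization of $\cc G:=\lambda K_m^h$ extends to an $\vb r$-factorization of $\cc F:=\lambda K_n^h$ if and only if $(n,h,\lambda,\vb r)$ is admissible and, in the exceptional case,
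\begin{equation}\label{exc}
|E(\cc G(j))|\geq r_j/2\qquad\forall j\in[k].
\end{equation}
\end{theorem}

Condition \eqref{exc} is an instance of the Ryser-type necessary condition in the last section of \cite{BJ}. It is missing from the theorem as stated there, and it cannot be dropped: $(5,2,1,(2,2))$ is admissible, but a monochromatic $K_3$ lies in no $2$-factor of $K_5$.

Better bounds on $n$ are known when the given color classes are regular; see H\"aggkvist and Hellgren \cite{HH} and Bahmanian \cite{CFD2}. Theorem \ref{main} assumes no regularity. If the colors have enough spare capacity, some edges of $\lambda K_m^h$ may even be left uncolored.

\begin{theorem}\label{sub}
Let $n\geq(h-1)(2m-1)$, and let $\vb s=(s_1,\dots,s_q)$ with $q\leq k$ and $s_j\leq r_j$ for $j\in[q]$. Put $s_j:=0$ for $j>q$, and suppose that the numbers $t_j:=r_j-s_j$ satisfy
\begin{equation}\label{room}
\sum_{j=1}^k\left\lfloor\frac{t_jm}{h}\right\rfloor\geq\lambda\binom mh.
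\end{equation}
A partial $\vb s$-factorization of $\cc G\subseteq\lambda K_m^h$ extends to an $\vb r$-factorization of $\cc F:=\lambda K_n^h$ if and only if $(n,h,\lambda,\vb r)$ is admissible and, in the exceptional case,
\begin{equation}\label{exc2}
\sum_{j=1}^k\max\big\{0,\ r_j/2-|E(\cc G(j))|\big\}\leq\lambda\binom m2-|E(\cc G)|.
\end{equation}
\end{theorem}

The same triangle, with $\vb s=(2)$, shows that \eqref{exc2} has to be added as well.

Embeddings with connected factors go back, for graphs, to Hilton \cite{Hilton} and to Hilton, Johnson, Rodger, and Wantland \cite{HJRW}. For hypergraphs we have the following.

\begin{theorem}\label{conn}
The extension in Theorem \ref{main} can be chosen so that, for every $j\in[k]$, the factor $\cc F(j)$ is connected if and only if $r_j\geq2$ and $\cc G(j)$ is $r_j$-irregular.
\end{theorem}

\begin{theorem}\label{subconn}
In the setting of Theorem \ref{sub}, let $A\subseteq\{j\in[k]\mid r_j\geq2\}$. Suppose that \eqref{room} still holds after $t_j$ is lowered by one for each $j\in A$ with $s_j<r_j$. Then the extension can be chosen so that, for every $j\in A$, the factor $\cc F(j)$ is connected if and only if $\cc G(j)$ is $r_j$-irregular.
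\end{theorem}

The proof in \cite{BJ} merges the new vertices into one, colors greedily, and separates the new vertices again by \cite[Theorem 4.1]{Det}. Connectivity comes from a bound on the number of wings together with \cite[Theorem 1.1]{CFD1}, a detachment theorem proved by rounding on laminar families. The recent paper \cite{CFD2} rests on the latter theorem too.

From \cite{BJ} we keep the order of the greedy coloring and the reduction of Theorems \ref{sub} and \ref{subconn} to the other two. The analysis of binomial sums that justifies the greedy coloring is replaced by the one line \eqref{count}. Both detachment theorems are replaced by Lemma \ref{lem}, which we prove in full. In place of the bound on wings, we only have to find one cycle.

Parts (a) and (b) of Lemma \ref{lem} are contained in a theorem of Bryant \cite{Bryant}, and we follow his approach of improving a coloring at two vertices at a time. Johnson \cite{Johnson} used exchanges at two vertices to raise the connectivity of factors of complete graphs. The observation that splitting a vertex preserves connectivity if it opens a cycle is familiar from the theory of detachments; compare \cite[Section 3]{CFD1}. What we add is that prescribing one pair of edges in each color makes a single exchange take care of degrees and components together, in all colors at once.

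\section{A Recoloring Lemma}

\begin{lemma}\label{lem}
Let $\cc F:=\lambda K_n^h$ be colored from $[k]$, and let $N\subseteq V(\cc F)$. The edges can be recolored so that the following hold for all $j\in[k]$ and $u,v\in N$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The edges disjoint from $N$ keep their colors, each color keeps its number of edges, and each vertex outside $N$ keeps its degree in each color.
\item $|\deg_j(u)-\deg_j(v)|\leq1$.
\item If $u$ lies on a cycle of $\cc F(j)$, then $u$ and $v$ are in the same component of $\cc F(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the colorings satisfying (a), choose one that minimizes
$$\Phi:=\sum_{j=1}^k\Big(c(\cc F(j))+\sum_{x\in N}\deg_j(x)^2\Big).$$
Fix distinct $u,v\in N$, and let $S$ be the set of edges containing exactly one of them. We define two matchings on $S$.

\smallskip
{\it Twins.} For each $(h-1)$-set $X$ avoiding $u$ and $v$, match the $\lambda$ copies of $X\cup\{u\}$ with the $\lambda$ copies of $X\cup\{v\}$.

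\smallskip
{\it Partners.} For each $j$, pair off the edges of color $j$ in $S$, leaving at most one over, subject to the following rule. Call $j$ {\it linked} if $\cc F(j)$ contains a $u$--$v$ path or a cycle through $u$. If $j$ is linked and no edge of color $j$ contains both $u$ and $v$, take such a path or, if there is none, such a cycle (which then avoids $v$). It has the form
$$u,e_1,x_1,e_2,\dots,x_{\ell-1},e_\ell,w\qquad\text{with }\ell\geq2,\quad w\in\{u,v\},\quad x_1,\dots,x_{\ell-1}\notin\{u,v\}.$$
So $e_1$ and $e_\ell$ are distinct edges of $S$, and we require them to be partners.

\smallskip
The union of two matchings is bipartite. We can therefore label each edge of $S$ with $u$ or $v$ so that twins have different labels and partners have different labels. For $e\in S$, let $e'$ be whichever of $e$ and its twin contains the label of $e$. For $e\notin S$, let $e':=e$. Two twins are either both fixed or interchanged, so $e\mapsto e'$ is a permutation of the edges. Give $e'$ the color that $e$ had, and call the new color classes $\cc F'(j)$. Since $\cc F(j)$ and $\cc F'(j)$ become the same when $u$ and $v$ are identified, and only edges of $S$ change color, (a) still holds. We compare the terms of $\Phi$ for each $j$.

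The sum $\deg_j(u)+\deg_j(v)$ is unchanged. Each pair of partners now gives one edge to $u$ and one to $v$, so the two new degrees differ by at most one. Hence $\sum_{x\in N}\deg_j(x)^2$ does not increase, and it decreases if (b) failed for $j,u,v$.

If $j$ is linked, then $u$ and $v$ are joined in $\cc F'(j)$. Indeed, either some edge of color $j$ contains both, or $e_1',x_1,e_2',\dots,x_{\ell-1},e_\ell'$ is a path with $u$ in one end edge and $v$ in the other. Now identifying $u$ and $v$ leaves the number of components unchanged if they are joined, and lowers it by one if they are not. Hence $c(\cc F'(j))\leq c(\cc F(j))$, and the inequality is strict if (c) failed for $j,u,v$.

As $\Phi$ was minimal, neither (b) nor (c) failed.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainsec}

Let $M:=V(\cc G)$ be the set of {\it old} vertices and $N:=V(\cc F)\setminus M$ the set of {\it new} ones. We have seen that admissibility is necessary. If $h=2$ and every old vertex has degree $r_j$ in color $j$, then exactly $r_jm-|E(\cc G(j))|$ edges of that color meet $M$. For $n=2m-1$, condition \eqref{exc} says precisely that this number is at most $r_jn/2$, so it is necessary too.

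Conversely, assume these conditions. The bound on $n$ gives
\begin{equation}\label{bounds}
n-1\geq2(h-1)(m-1),\qquad\text{and}\qquad n\geq hm\ \text{ outside the exceptional case},
\end{equation}
the latter because $(h-1)(2m-1)-hm=(h-2)(m-1)-1$.

\subsection{Coloring the Edges That Meet \texorpdfstring{$M$}{M}}\label{greedy}
For $i\in[h]$, let $D_i$ be the number of edges that contain a given old vertex $x$ and have at least $i$ old vertices. By symmetry it does not depend on $x$. We claim that $iD_i\leq d$. Clearly $D_1=d$. For $i\geq2$, counting the pairs $(y,e)$ with $y\in M\setminus\{x\}$ and $x,y\in e$ gives
\begin{equation}\label{count}
iD_i\leq2(i-1)D_i\leq2(m-1)\lambda\binom{n-2}{h-2}=\frac{2(m-1)(h-1)}{n-1}\,d\leq d.
\end{equation}

Color the uncolored edges that meet $M$ one at a time, those with more old vertices first, keeping $\deg_j(x)\leq r_j$ for all $x\in M$ and $j\in[k]$. This is always possible. When an edge $e$ with $i$ old vertices is reached, each of these vertices lies in fewer than $D_i$ colored edges, so
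$$\sum_{j=1}^k\sum_{x\in e\cap M}\deg_j(x)<iD_i\leq d=\sum_{j=1}^kr_j.$$
Thus $\sum_{x\in e\cap M}\deg_j(x)<r_j$ for some $j$, and $e$ may take color $j$. In the end all $d=\sum_jr_j$ edges at each old vertex are colored, which forces
\begin{equation}\label{old}
\deg_j(x)=r_j\qquad\forall x\in M,\ j\in[k].
\end{equation}

\subsection{Coloring the Edges Inside \texorpdfstring{$N$}{N}}
So far color $j$ has at most $r_jn/h$ edges. In the exceptional case this is \eqref{exc}, and otherwise it has at most $r_jm\leq r_jn/h$ edges by \eqref{old} and \eqref{bounds}. The numbers $r_jn/h$ are integers whose sum is $dn/h=\lambda\binom nh$. So we can color the remaining edges in such a way that each color $j$ has exactly $r_jn/h$ edges.

\subsection{Regularity of the Coloring}
Apply Lemma \ref{lem} to $N$. By (a), the resulting coloring still extends the given one, satisfies \eqref{old}, and has $r_jn/h$ edges of color $j$. The degrees in color $j$ of the $n-m$ new vertices therefore add up to $r_j(n-m)$. By (b) they differ by at most one, so all of them equal $r_j$. This proves Theorem \ref{main}.\qed

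\section{Proof of Theorem \ref{sub}}\label{subsec}

We may regard $\cc G$ as spanning. Call the edges of $\lambda K_m^h$ outside $\cc G$ {\it free}. Admissibility is necessary as before. In the exceptional case, let $\delta_j$ be the $j$th summand in \eqref{exc2}. By Theorem \ref{main}, any extension gives color $j$ to at least $\delta_j$ free edges, so \eqref{exc2} is necessary.

Conversely, use \eqref{room} to color a second copy of $\lambda K_m^h$ with at most $t_jm/h$ edges of each color $j$, and apply Lemma \ref{lem} to its whole vertex set. The degrees in color $j$ have average at most $t_j$ and differ by at most one, so none exceeds $t_j$. Give each free edge its color in this copy. Since $s_j+t_j\leq r_j$, we obtain a partial $\vb r$-factorization of $\lambda K_m^h$.

In the exceptional case one adjustment is needed. Here $n$ is odd, so the $r_j$ are even and the $\delta_j$ are integers. As long as some color $j$ has fewer than $\delta_j$ free edges, \eqref{exc2} provides a color $i$ with more than $\delta_i$ free edges, and we change one of these to color $j$. A color $j$ that gains edges ends with $r_j/2$ edges, so its degrees stay below $r_j$. When the process stops, every color $j$ has at least $r_j/2$ edges.

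In all cases Theorem \ref{main} now supplies the extension.\qed

\section{Proof of Theorem \ref{conn}}

A $1$-factor of $\cc F$ has $n/h>1$ components, and an $r_j$-regular component of $\cc G(j)$ remains a component of $\cc F(j)$. So the conditions are necessary in every extension.

Conversely, take the factorization constructed in Section \ref{mainsec}, and let $j$ be any color such that $r:=r_j\geq2$ and $\cc G(j)$ is $r$-irregular. Every component of $\cc F(j)$ meets $N$, since otherwise it would be an $r$-regular component of $\cc G(j)$. By Lemma \ref{lem}(c), it remains to find a cycle of $\cc F(j)$ through a new vertex.

Let $h\geq3$. Then $n\geq3m$ by \eqref{bounds}, so $n/h\leq|N|/2$. In the incidence graph of $\cc F(j)$, the subgraph induced by $N$ and the edges of $\cc F(j)$ has $r|N|$ incidences on
$$|N|+\frac{rn}{h}\leq\Big(1+\frac r2\Big)|N|\leq r|N|$$
nodes. It therefore contains a cycle, and this cycle meets $N$.

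Let $h=2$. If $r=2$, every vertex lies on a cycle. If $r\geq3$ and no cycle meets $N$, then the edges of $\cc F(j)$ that meet $N$ form a forest in which all $n-m$ new vertices have degree at least three. This forest has at least $n-m+2>m$ leaves, all of them old, which is impossible. This proves Theorem \ref{conn}.\qed

\section{Proof of Theorem \ref{subconn}}

Irregularity is necessary as in the previous section. Conversely, color the free edges as in Section \ref{subsec}, using the lowered values of $t_j$. Let $j\in A$ be such that $\cc G(j)$ is $r_j$-irregular. If $s_j<r_j$, the degrees in color $j$ are now at most $s_j+t_j=r_j-1$. If $s_j=r_j$, then $t_j=0$ and color $j$ receives no edge. Either way, color class $j$ of $\lambda K_m^h$ is $r_j$-irregular. The adjustment in the exceptional case preserves this, because the class either gains no edge or ends with all degrees below $r_j$. Now apply Theorem \ref{conn}.\qed

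\section{Concluding Remarks and Open Problems}

\begin{itemize}
\item When no edge is precolored (for instance when $m=1$), Lemma \ref{lem} is the whole proof. For admissible $(n,h,\lambda,\vb r)$, give color $j$ to any $r_jn/h$ edges and take $N=V(\cc F)$. Part (b) yields Baranyai's factorization theorem \cite{Baranyai}. Every factor of degree at least two contains a cycle, so part (c) yields its connected version, which is due to Bahmanian \cite{CB}.

\item The lower bound on $n$ was used only through \eqref{bounds}. For $m\geq h\geq3$ the first inequality there implies the second, since $2(h-1)(m-1)+1-hm=(h-2)(m-2)-1$. In that range all four theorems thus hold for $n\geq2(h-1)(m-1)+1$, which lowers the bound by $h-2$.

\item Subsection \ref{greedy} is the only step that needs more than $n\geq hm$. This suggests the following.
\begin{question}
Let $h\geq3$ and $n\geq hm$, and let $(n,h,\lambda,\vb r)$ be admissible. Does every partial $\vb r$-factorization of $\lambda K_m^h$ extend to an $\vb r$-factorization of $\lambda K_n^h$?
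\end{question}
\end{itemize}

\end{document}
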